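\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}

\title[An elementary proof of the BBM regularization of KdV]
{An elementary proof of the Benjamin-Bona-Mahony regularization of the Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Jang and Yang [arXiv:2501.10899] showed that for data in $H^s(\R)$, $1\le s\le5$, the rescaled Benjamin-Bona-Mahony equation approximates the Korteweg-de Vries equation in $L^2$ with error $O(\ep^{2s/5})$. We give a short proof by the energy method. Bourgain spaces, Strichartz estimates and bilinear estimates are replaced by one explicit cubic correction to the energy, which is bounded by the Cauchy-Schwarz inequality. The proof also gives the global-in-time error bound for every $s\in[1,5]$.
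\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Benjamin, Bona and Mahony \cite{BBM} proposed the equation
$$\pa_t\eta+\pa_x\eta+\ep^2\pa_x(\eta^2)-\ep^2\pa_x^2\pa_t\eta=0$$
for long water waves of small amplitude. In the variables $\eta(t,x)=u(\ep^2t,x-t)$, it becomes the rescaled BBM equation ($\textup{BBM}_\ep$)
\begin{equation}\label{BBM}
(1-\ep^2\pa_x^2)\pa_tu+\pa_x^3u+\pa_x(u^2)=0,
\end{equation}
where $u:\R\times\R\to\R$. The member $\ep=0$ of this family is the Korteweg-de Vries equation (KdV)
\begin{equation}\label{KdV}
\pa_tw+\pa_x^3w+\pa_x(w^2)=0.
\end{equation}
To justify the \textit{BBM regularization} is to bound the distance between solutions of \eqref{BBM} and \eqref{KdV} for small $\ep$.

For smooth data, this was done by Bona, Pritchard and Scott \cite{BPS}. Hong, Jang and Yang \cite{HJY} lowered the regularity to $H^1$, where the conservation laws allow the local estimate to be iterated. Their proof rests on bilinear estimates in $\ep$-dependent Bourgain spaces. These require Strichartz estimates for the linear BBM flow and a case study of frequency interactions, and an auxiliary truncated equation is then needed to pass between the Bourgain spaces of the two flows. We know of no other proof in this range of regularity. Recent results on rough KdV limits for the good Boussinesq equation \cite{HJ,HG} and the Fermi-Pasta-Ulam system \cite{KL} also use spaces of Fourier restriction type.

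\subsection{Main result}

We prove the following form of the results of \cite{HJY}.

\begin{theorem}[BBM regularization of the KdV]\label{main}
Let $1\le s\le5$, $0<\ep\le1$ and
$$\|u_{\ep,0}\|_{H^s},\ \|w_0\|_{H^s}\le R.$$
Let $u_\ep,w\in C(\R;H^s)$ solve \eqref{BBM} and \eqref{KdV} with data $u_{\ep,0}$ and $w_0$, respectively. Then
\begin{equation}\label{main estimate}
\|u_\ep(t)-w(t)\|_{L^2}\le Ce^{K|t|}\big(\|u_{\ep,0}-w_0\|_{L^2}+\ep^{\frac{2s}{5}}\big)\qquad\text{for all }t\in\R,
\end{equation}
where $C$ and $K$ depend only on $R$.
\end{theorem}

\begin{remark}
$(i)$ Restricting \eqref{main estimate} to $|t|\le T$ gives the local-in-time theorem \cite[Theorem 1.2]{HJY}, with any $T>0$.\\
$(ii)$ The case $s=1$ is the global-in-time theorem \cite[Theorem 1.4]{HJY}.
\end{remark}

\subsection{Ideas of the proof}

We compare both $u_\ep$ and $w$ with the smooth KdV solution $v$ whose initial datum is $w_0$ truncated at frequency $N=\ep^{-2/5}$. The truncation changes the datum by $O(N^{-s})$ in $L^2$, and $v$ solves \eqref{BBM} up to an error $O(\ep^2N^{5-s})=O(N^{-s})$. Hence, it is enough to have a stability estimate for \eqref{BBM} which is uniform in $0\le\ep\le1$ and whose constants depend only on $H^1$ norms.

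If $u$ and $v$ both solve \eqref{BBM} exactly, then $r=u-v$ satisfies
\begin{equation}\label{naive}
\frac{d}{dt}\int_\R r^2+\ep^2(\pa_xr)^2\,dx=-2\int_\R(\pa_xv)r^2\,dx.
\end{equation}
The only obstacle is that $\|v\|_{H^1}$ does not control $\|\pa_xv\|_{L^\infty}$. We therefore add to the energy a cubic term whose time derivative cancels the high frequency part of the right-hand side. This requires dividing by the three-wave resonance function of \eqref{BBM}. That function is $\xi_1\xi_2\xi_3$ times an explicit positive factor, so the division gains a derivative on each of the three functions. The derivatives of the resonance function, whose changes of sign complicate the analysis in \cite{HJY}, never appear.

Both devices have a long history. Comparing the two models by energy estimates goes back to \cite{BPS}. Smoothing the data, and combining stability in a weak norm with a bound in a strong norm, is the method of Bona-Smith \cite{BSm} and Bona-Scott \cite{BSc}. Harrop-Griffiths \cite{HG} similarly reduces a KdV limit to smooth data by a uniform Lipschitz bound, which he proves in spaces of Bourgain type. The cubic term is a normal form correction \cite{Sh} performed on the energy, as in \cite{CKSTT,MPV}. Normal forms on high frequencies were used for uniqueness and Lipschitz bounds in \cite{BIT,KO}, and Kwak-Yang \cite{KY} applied normal forms to the KdV limit of the periodic Fermi-Pasta-Ulam system. For equations of BBM type with fixed coefficients, see \cite{Ni,dS}. Our contribution is the observation that a single elementary bound, uniform in $\ep$ (Lemma \ref{trilinear}), controls the correction and all the errors it creates.

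\subsection{Organization of the paper}

Section \ref{sec: prelim} recalls the classical conservation laws and the a priori bounds they imply. The cubic correction is constructed in Section \ref{sec: correction}, and it is used in Section \ref{sec: stability} to prove the stability estimate. Theorem \ref{main} is deduced in Section \ref{sec: proof}.

\subsection{Notations}

All functions of $x$ are real-valued, and equations are understood in the sense of distributions. We write $X\ls Y$ if $X\le CY$ for an absolute constant $C$, and $X\ls_RY$ if $C$ may depend on $R$. The Fourier transform is $\hat g(\xi)=(2\pi)^{-1/2}\int_\R g(x)e^{-ix\xi}dx$, and $\|g\|_{H^s}=\|(1+\xi^2)^{s/2}\hat g\|_{L^2}$. We denote by $P_{\le N}$ the sharp Fourier projection onto $|\xi|\le N$, and $P_{>N}=1-P_{\le N}$. For $0\le\ep\le1$, we set
$$M=1-\ep^2\pa_x^2,\qquad m(\xi)=1+\ep^2\xi^2,\qquad \|g\|_\ep^2=\|g\|_{L^2}^2+\ep^2\|\pa_xg\|_{L^2}^2=\|\sqrt m\,\hat g\|_{L^2}^2.$$
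Since $1\le m(\xi)\le1+\xi^2$, we have
\begin{equation}\label{norms}
\|g\|_{L^2}\le\|g\|_\ep\le\|g\|_{H^1},\qquad\|Mg\|_{H^{-1}}\le\|g\|_\ep,\qquad\|M^{-1}g\|_\ep\le\|g\|_{L^2}.
\end{equation}
We also use the inequality $\|g\|_{L^\infty}^2\le\|g\|_{L^2}\|\pa_xg\|_{L^2}\le\|g\|_{H^1}^2$.

\section{Preliminaries}\label{sec: prelim}

The only facts about \eqref{BBM} and \eqref{KdV} that we quote are the existence of solutions and their conservation laws. For part (1) below, see \cite{BBM,BT,Ol} when $\ep>0$ and \cite{KPV} when $\ep=0$. For part (2), see \cite{KMGZ,BSm}.

\begin{theorem}[Existence and conservation laws]\label{classical}\leavevmode
\begin{enumerate}
\item For $0\le\ep\le1$ and $u_0\in H^1$, equation \eqref{BBM} has a solution $u\in C(\R;H^1)$ with $u(0)=u_0$ which conserves
$$\|u\|_\ep^2\qquad\text{and}\qquad\int_\R(\pa_xu)^2-\tfrac23u^3\,dx.$$
\item If $\ep=0$ and $u_0\in H^\infty=\bigcap_kH^k$, then $u\in C^1(\R;H^k)$ for every $k$, and $u$ also conserves
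$$\int_\R(\pa_x^5u)^2+Q(u)\,dx.$$
Here $Q(u)$ is a fixed linear combination of monomials $\pa_x^{a_1}u\cdots\pa_x^{a_d}u$ with $3\le d\le7$, $0\le a_j\le4$ and $a_1+\dots+a_d=14-2d$.
\end{enumerate}
\end{theorem}

The following consequences are standard. We include the proof because we need the second bound to be linear in $\|u_0\|_{H^5}$.

\begin{lemma}[A priori bounds]\label{a priori}
Let $\|u_0\|_{H^1}\le R$. In case $(1)$ of Theorem \ref{classical}, there is $A=A(R)\ge1$, independent of $\ep$, such that
\begin{equation}\label{H1 bound}
\sup_{t\in\R}\|u(t)\|_{H^1}\le A.
\end{equation}
In case $(2)$, we have in addition
\begin{equation}\label{H5 bound}
\sup_{t\in\R}\|u(t)\|_{H^5}\ls_R1+\|u_0\|_{H^5}.
\end{equation}
\end{lemma}

\begin{proof}
At every time, $\|u\|_{L^2}\le\|u_0\|_\ep\le R$, and so
$$\Big|\int_\R u^3dx\Big|\le R^{\frac52}\|\pa_xu\|_{L^2}^{\frac12}\le\tfrac12\|\pa_xu\|_{L^2}^2+C(R).$$
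The second conserved quantity then gives $\|\pa_xu(t)\|_{L^2}^2\le3\|\pa_xu_0\|_{L^2}^2+4C(R)$, which proves \eqref{H1 bound}.

For a monomial of $Q$, we use H\"older's inequality and the Gagliardo-Nirenberg inequality
$$\|\pa_x^{a_j}u\|_{L^d}\ls\|u\|_{L^2}^{1-\theta_j}\|\pa_x^5u\|_{L^2}^{\theta_j},\qquad\theta_j=\tfrac15\big(a_j+\tfrac12-\tfrac1d\big)\in(0,1).$$
Since $\sum_j\theta_j=\frac{26-3d}{10}<2$, Young's inequality gives $|\int_\R Q(u)dx|\le\frac12\|\pa_x^5u\|_{L^2}^2+C(R)$, and \eqref{H5 bound} follows in the same way.
\end{proof}

\section{A cubic correction for the rescaled linear BBM flow}\label{sec: correction}

In this section, $0\le\ep\le1$, $\xi_1+\xi_2+\xi_3=0$ and $m_j=m(\xi_j)$.

\subsection{Definition and trilinear estimate}

The dispersion relation of \eqref{BBM} is $\xi^3/m(\xi)$, and its resonance function factors as
\begin{equation}\label{resonance}
\Omega:=\frac{\xi_1^3}{m_1}+\frac{\xi_2^3}{m_2}+\frac{\xi_3^3}{m_3}=\xi_1\xi_2\xi_3\,\frac{3+m_1+m_2+m_3}{2m_1m_2m_3}.
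\end{equation}
For $\ep=0$, this is the identity $\sum_j\xi_j^3=3\xi_1\xi_2\xi_3$. For $\ep>0$, it follows by writing $\ep^2\xi_j^3/m_j=\xi_j-\xi_j/m_j$, since then
$$\begin{aligned}
-\ep^2m_1m_2m_3\,\Omega&=\xi_1m_2m_3+\xi_2m_3m_1+\xi_3m_1m_2\\
&=\ep^2\sum_{j\ne k}\xi_j\xi_k^2+\ep^4\xi_1\xi_2\xi_3\sum_{j<k}\xi_j\xi_k
=-\ep^2\xi_1\xi_2\xi_3\Big(3+\frac{\ep^2}2\sum_j\xi_j^2\Big).
\end{aligned}$$

By \eqref{resonance}, the multiplier
$$b=\frac{2m_1m_2m_3}{\xi_2\xi_3\,(3+m_1+m_2+m_3)}\qquad\text{satisfies}\qquad b\,\Omega=\xi_1.$$
Given $\kappa\ge1$, we define
$$B(g_1,g_2,g_3)=\frac1{\sqrt{2\pi}}\iint_{|\xi_2|,|\xi_3|>\kappa}b\;\hat g_1(\xi_1)\hat g_2(\xi_2)\hat g_3(\xi_3)\,d\xi_2d\xi_3.$$
This form is symmetric in $g_2$ and $g_3$. It is real-valued, because $b$ is real and even.

\begin{lemma}[Trilinear estimate]\label{trilinear}
We have
$$|B(g_1,g_2,g_3)|\le\kappa^{-\frac12}\|g_1\|_\ep\,\|Mg_2\|_{H^{-1}}\|g_3\|_\ep.$$
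\end{lemma}

\begin{proof}
Since $m_1+m_3\ge2\sqrt{m_1m_3}$ and $|\xi_2|>1$,
$$|b|\le\sqrt{m_1}\cdot\frac{\sqrt2\,m_2}{\sqrt{1+\xi_2^2}}\cdot\frac{\sqrt{m_3}}{|\xi_3|}.$$
The Cauchy-Schwarz inequality in $\xi_2$, for fixed $\xi_3$, therefore gives
$$|B(g_1,g_2,g_3)|\le\frac1{\sqrt\pi}\|g_1\|_\ep\|Mg_2\|_{H^{-1}}\int_{|\xi_3|>\kappa}\frac{\sqrt{m_3}\,|\hat g_3(\xi_3)|}{|\xi_3|}\,d\xi_3.$$
By Cauchy-Schwarz again, the last integral is at most $\sqrt{2/\kappa}\,\|g_3\|_\ep$.
\end{proof}

\subsection{Energy identities}

Next, we differentiate $B$ along the inhomogeneous linear flow.

\begin{lemma}[Energy identities]\label{identities}
Let $I$ be an interval, and suppose that $v,r\in C(I;H^1)$ and $F,G\in C(I;L^2)$ satisfy
$$M\pa_tv+\pa_x^3v=F,\qquad M\pa_tr+\pa_x^3r=G.$$
Then $\frac d{dt}\|r\|_\ep^2=2\int_\R Gr\,dx$ and
$$\frac d{dt}B(v,r,r)=\int_\R(\pa_xv)(P_{>\kappa}r)^2dx+B(M^{-1}F,r,r)+2B(v,M^{-1}G,r).$$
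\end{lemma}

\begin{proof}
Assume first that all four functions have Fourier support in a fixed bounded set, so that $v,r\in C^1(I;H^1)$. We have
$$\pa_t\hat v=\frac{i\xi^3}m\hat v+\frac{\hat F}m,\qquad\pa_t\hat r=\frac{i\xi^3}m\hat r+\frac{\hat G}m,$$
and the first identity is immediate. In the derivative of $B(v,r,r)$, the forcing terms give the last two terms of the claim. The three linear terms replace $b$ by $i\Omega b=i\xi_1$, so they contribute
$$\frac1{\sqrt{2\pi}}\iint_{|\xi_2|,|\xi_3|>\kappa}i\xi_1\hat v(\xi_1)\hat r(\xi_2)\hat r(\xi_3)\,d\xi_2d\xi_3=\int_\R(\pa_xv)(P_{>\kappa}r)^2dx.$$

In general, apply $P_{\le n}$ to both equations, integrate the resulting identities in time, and let $n\to\infty$. By Lemma \ref{trilinear} and \eqref{norms}, every term is a bounded multilinear expression in $v,r\in H^1$ and $F,G\in L^2$, so dominated convergence applies. The limiting integrands are continuous in time, and the identities follow.
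\end{proof}

\section{Uniform stability of nonlinear solutions}\label{sec: stability}

We now compare a solution of \eqref{BBM} with an approximate solution. The KdV is included as the case $\ep=0$.

\begin{proposition}[Uniform stability for $\textup{BBM}_\ep$]\label{stability}
Let $0\le\ep\le1$ and $A\ge1$, and let $I$ be an interval containing $0$. Suppose that $u,v\in C(I;H^1)$ obey $\|u(t)\|_{H^1},\|v(t)\|_{H^1}\le A$ on $I$, that $u$ solves \eqref{BBM}, and that
\begin{equation}\label{forced}
M\pa_tv+\pa_x^3v+\pa_x(v^2)=f
\end{equation}
with $f\in C(I;L^2)$. Then, for all $t\in I$,
$$\|u(t)-v(t)\|_\ep\le2e^{21A^2|t|}\Big(\|u(0)-v(0)\|_\ep+\sup_I\|f\|_{L^2}\Big).$$
\end{proposition}

\begin{proof}
Let $r=u-v$ and $\kappa=16A^2$, and define the modified energy
$$E=\|r\|_\ep^2+2B(v,r,r).$$
Lemma \ref{trilinear} and \eqref{norms} give $|B(v,r,r)|\le\frac14\|r\|_\ep^2$, so that
\begin{equation}\label{coercive}
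\tfrac12\|r\|_\ep^2\le E\le\tfrac32\|r\|_\ep^2.
\end{equation}

We apply Lemma \ref{identities} with
$$F=f-\pa_x(v^2),\qquad G=-f-\pa_x\big((u+v)r\big).$$
These belong to $C(I;L^2)$ because $H^1$ is an algebra, and they satisfy
\begin{equation}\label{FG}
\|F\|_{L^2}\le2A^2+\|f\|_{L^2},\qquad\|G\|_{H^{-1}}\le2A\|r\|_{L^2}+\|f\|_{L^2}.
\end{equation}
Since $u+v=2v+r$, integration by parts shows that $\int_\R Gr\,dx=-\int_\R(\pa_xv)r^2dx-\int_\R fr\,dx$. Hence,
$$\begin{aligned}
\frac{dE}{dt}&=-2\int_\R(\pa_xv)\big(r^2-(P_{>\kappa}r)^2\big)dx-2\int_\R fr\,dx\\
&\quad+2B(M^{-1}F,r,r)+4B(v,M^{-1}G,r)\\
&=:\textup{(I)}+\textup{(II)}+\textup{(III)}+\textup{(IV)}.
\end{aligned}$$
In (I), we write $r^2-(P_{>\kappa}r)^2=(P_{\le\kappa}r)(r+P_{>\kappa}r)$ and use $\|P_{\le\kappa}r\|_{L^\infty}\le\sqrt\kappa\,\|r\|_{L^2}$. Thus,
$$|\textup{(I)}|\le16A^2\|r\|_\ep^2,\qquad|\textup{(II)}|\le2\|f\|_{L^2}\|r\|_\ep.$$
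For the other two terms, Lemma \ref{trilinear}, \eqref{norms}, \eqref{FG} and the bound $\|r\|_\ep\le2A$ yield
$$\begin{aligned}
|\textup{(III)}|&\le\tfrac1{2A}\|F\|_{L^2}\|r\|_\ep^2\le A\|r\|_\ep^2+\|f\|_{L^2}\|r\|_\ep,\\
|\textup{(IV)}|&\le\|G\|_{H^{-1}}\|r\|_\ep\le2A\|r\|_\ep^2+\|f\|_{L^2}\|r\|_\ep.
\end{aligned}$$
Adding these bounds and using \eqref{coercive}, we obtain
$$\Big|\frac{dE}{dt}\Big|\le19A^2\|r\|_\ep^2+4\|f\|_{L^2}\|r\|_\ep\le42A^2E+2\|f\|_{L^2}^2.$$
By Gr\"onwall's inequality, $E(t)\le e^{42A^2|t|}\big(E(0)+\sup_I\|f\|_{L^2}^2\big)$. Together with \eqref{coercive}, this proves the proposition.
\end{proof}

\begin{remark}
Taking $f=0$ and $I$ compact shows that solutions of \eqref{BBM} and \eqref{KdV} are unique in $C(I;H^1)$. In particular, the solutions in Theorem \ref{main} are those of Theorem \ref{classical}.
\end{remark}

\section{Proof of the main result (Theorem \ref{main})}\label{sec: proof}

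Let $N=\ep^{-2/5}\ge1$, and let $v$ be the solution of the KdV with initial datum $v_0=P_{\le N}w_0\in H^\infty$. Since $1\le s\le5$,
\begin{equation}\label{data}
\|v_0\|_{H^s}\le R,\qquad\|w_0-v_0\|_{L^2}\le RN^{-s},\qquad\|v_0\|_{H^5}\ls RN^{5-s}.
\end{equation}
By Lemma \ref{a priori}, the $H^1$ norms of $u_\ep$, $w$ and $v$ are at most $A=A(R)$ at all times, and $\sup_t\|v(t)\|_{H^5}\ls_RN^{5-s}$. We set $K=21A^2$.

\subsection{Estimate for the difference $w-v$}

Proposition \ref{stability}, with $0$ in place of $\ep$ and with $f=0$, gives
\begin{equation}\label{w-v}
\|w(t)-v(t)\|_{L^2}\le2Re^{K|t|}N^{-s}.
\end{equation}

\subsection{Estimate for the difference $u_\ep-v$}

As $v$ solves the KdV, it satisfies \eqref{forced} with
$$f=-\ep^2\pa_x^2\pa_tv=\ep^2\big(\pa_x^5v+2v\,\pa_x^3v+6\,\pa_xv\,\pa_x^2v\big).$$
We place $v$ and $\pa_xv$ in $L^2$, and $\pa_x^3v$ and $\pa_x^2v$ in $L^\infty$. Since $\ep^2=N^{-5}$, this gives, uniformly in time,
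$$\|f\|_{L^2}\ls\ep^2(1+\|v\|_{H^1})\|v\|_{H^5}\ls_R\ep^2N^{5-s}=N^{-s}.$$
For the initial difference, we use the inequality $\ep^2\xi^2\le1+|\ep\xi|^{2s}$, valid for $s\ge1$. By \eqref{data} and $\ep\le N^{-1}$,
$$\|u_{\ep,0}-v_0\|_\ep\ls\|u_{\ep,0}-v_0\|_{L^2}+\ep^s\|u_{\ep,0}-v_0\|_{H^s}\ls_R\|u_{\ep,0}-w_0\|_{L^2}+N^{-s}.$$
Proposition \ref{stability} now shows that
\begin{equation}\label{u-v}
\|u_\ep(t)-v(t)\|_{L^2}\ls_Re^{K|t|}\big(\|u_{\ep,0}-w_0\|_{L^2}+N^{-s}\big).
\end{equation}
Since $N^{-s}=\ep^{2s/5}$, adding \eqref{w-v} and \eqref{u-v} proves \eqref{main estimate}. \qed

\end{document}
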